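\documentclass[12pt]{article}

\usepackage[scale=0.75]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\h}{\hbar}
\newcommand{\Lh}{\mathcal{L}_\h}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\RM}{\mathbb{R}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\SL}{\textup{SL}}
\newcommand{\Id}{\textup{Id}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\round}[1]{\left\lfloor #1\right\rceil}
\newcommand{\VN}{V\~u Ng\d{o}c}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\title{Labelling Asymptotic Lattices in One Step,\\
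  and the Recovery of the Rotation Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Dauge, Hall and \VN{} proved that the rotation number of an
  integrable system with two degrees of freedom can be computed, in an
  algorithmic and stable way, from the semiclassical joint spectrum.
  The main difficulty is to attach coherent integer labels to the joint
  eigenvalues. We give a short proof which, beyond the Bohr-Sommerfeld
  rules, uses only Taylor's formula and rounding. A basis of the
  spectrum is selected at one point by minimizing a determinant, all
  comparisons being made up to $\sqrt\h$, and is then moved along paths.
  The argument holds in every dimension, labels any compact part of the
  spectral window, and needs only one value of $\h$ at a time.
\end{abstract}

\begin{footnotesize}
  \noindent\textbf{MS Classification:} 81Q20, 81S10, 58J50, 37J35.
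\end{footnotesize}

\tableofcontents

\section{Introduction}

\subsection{Motivations and aims}

The flow of an integrable Hamiltonian $H$ is linear on each Liouville
torus, and its direction is called the rotation number. Suppose that $H$
is the principal symbol of one of $n$ commuting semiclassical operators.
By the Bohr-Sommerfeld rules, their joint spectrum is locally a smooth
deformation of $\h\ZM^n$, and the rotation number is approximated by
ratios of gaps between eigenvalues with adjacent quantum numbers. An
observer, however, only sees a cloud of points. Can the quantum numbers
be found from the cloud alone?

For $n=2$, Dauge, Hall and \VN~\cite{DHV} answered this question
positively. They deduced that the rotation number can be computed from
the joint spectrum with an error $\O(\h)$, even when the spectrum is
known only up to $\O(\h^2)$. Their construction has two stages. For
fixed $\h$, they pick two short vectors in the cloud and fill in the
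labels row by row. That these vectors form a basis is shown by a planar
argument, which combines Pick's formula with quantitative estimates in a
triangle. Since this basis may jump as $\h$ varies, a second algorithm
runs through a sequence $\h_j\to0$ and corrects the jumps. Le Floch and
\VN~\cite{LV} later extended the method to the boundary of the spectrum
of semitoric systems. We are not aware of another proof.

The aim of this article is to give a simpler one, in which a single
observation replaces both the planar argument and the second stage.
Magnified by $1/\h$ near a given point, the cloud is $\O(\h)$-close, on
bounded sets, to a lattice that does not depend on $\h$. If two
quantities attached to this lattice are measured on the cloud, their
difference is therefore either $\O(\h)$ or bounded away from zero, and a
comparison with $\sqrt\h$ tells which. This lets us imitate, on the
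approximate data, an exact rule for choosing a basis: least positive
determinant, then least size, then lexicographic order. The rule selects
\emph{the same} basis for all small $\h$, and it only remains to carry
this basis from point to point.

The simpler proof also gives more. It works for every $n$, and it labels
all points in any compact part of the window; both extensions are
suggested in~\cite[Section~3.5]{DHV}. It also shows that the labelling
can be done in one step, which was left open
in~\cite[Section~6]{footprints}.

Several ingredients are borrowed. The problem and the notions of good
and linear labellings come from~\cite{DHV}, which builds
on~\cite{mono}. So does the device of predicting the position of a
neighbour and taking the closest point to the prediction. The local
approximation of the spectrum by a true lattice is standard; see
\cite{DHV} or~\cite[Proposition~2.1]{shabtai}. Moving a cell through a
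joint spectrum is the usual way to display quantum
monodromy~\cite{CD,SZ,mono}. Summing rounded differences between
neighbouring points is used to index diffraction patterns~\cite{kabsch},
and chains of locally fitted lattices appear in the theory of
dislocations~\cite{LW}. Finally, the characterization of bases by the
minimality of their determinant is classical. Our contribution is the
selection rule of Proposition~\ref{prop:first} and the short proof that
it permits.

\subsection{Outline and sketch of results}

Section~\ref{sec:classical} recalls the definition of the rotation
number. In Section~\ref{sec:bs} we state the Bohr-Sommerfeld rules,
which are the only analytic input, as they are in~\cite{DHV}. None of
the results on asymptotic lattices proved in that paper is used. In
Section~\ref{sec:lattices} we derive from Taylor's formula the one lemma
that we need about these sets.

The algorithm is described in Section~\ref{sec:algo}. We show that it
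selects a basis independent of $\h$ (Proposition~\ref{prop:first}), and
that it returns exact quantum numbers, up to the choice of an origin
(Theorem~\ref{theo:labelling}). In Section~\ref{sec:inverse} we conclude
that, for a fixed choice of action variables $I$, it produces from the
possibly perturbed joint spectrum a quantity
\[
  [w_\h](b) = [w_I](\Lambda_b) + \O(\h),
\]
where $[w_I](\Lambda_b)$ is the rotation number of the torus above $b$
(Theorem~\ref{theo:main}). For $n=2$, Theorems~\ref{theo:labelling}
and~\ref{theo:main} contain the labelling theorem and the inverse
theorem of~\cite[Sections~3.5 and~3.6]{DHV}. The global version follows
in a few lines (Corollary~\ref{coro:global}).

\section{The Classical Rotation Number}
\label{sec:classical}

Let $F=(f_1,\dots,f_{n-1},H):M\to\RM^n$ be a proper integrable system on
a symplectic manifold of dimension $2n$, and let $c\in F(M)$ be a
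regular value with connected fiber. By the action-angle
theorem~\cite{duistermaat}, the fibers $\Lambda_b:=F^{-1}(b)$ are tori
for $b$ near $c$, and there are symplectic coordinates $(I,\theta)$ near
$\Lambda_c$ in which $F=G_0(I)$ for a local diffeomorphism $G_0$.
Changing the sign of $(I_1,\theta_1)$ if necessary, we assume that the
actions are \emph{oriented}, that is, $\det G_0'>0$. We put
\begin{equation}
  \label{equ:D}
  D(b) := G_0'\big(G_0^{-1}(b)\big).
\end{equation}
The last row of this invertible matrix is $\partial H/\partial I$, the
frequency vector of $H$ on $\Lambda_b$.

\begin{defi}
  \label{defi:rotation}
  The \emph{rotation number} $[w_I](\Lambda_b)\in\RP^{n-1}$ is the
  projective class of the last row of $D(b)$.
\end{defi}

Locally, the other systems of oriented actions are exactly the
$A^{-1}I+\textup{const}$ with $A\in\SL(n,\ZM)$. Such a change replaces
$D$ by $DA$, and hence acts projectively on the rotation number; for
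$n=2$ this is a M\"obius transformation. If $W\subset F(M)$ is a
connected open set of regular values with connected fibers, the actions
can thus be continued, up to constants, along any path $\gamma$ in $W$
starting at $c$. We write $[\tilde w](\gamma)$ for the resulting
rotation number at the endpoint. It depends only on the homotopy class
of $\gamma$, and defines the global rotation number on the universal
cover of $W$.

\section{The Quantum Rotation Number}
\label{sec:quantum}

From now on, $\abs{\,\cdot\,}$ is the largest absolute value of the
entries of a vector or a matrix, $\round{\,\cdot\,}$ rounds each entry
to a nearest integer, and $(e_1,\dots,e_n)$ is the canonical basis of
$\ZM^n$. The parameter $\h$ runs in an arbitrary set
$\cI\subset(0,\infty)$ accumulating at zero.

\subsection{Bohr-Sommerfeld rules}
\label{sec:bs}

A \emph{quantum integrable system} is a family
$(P_1,\dots,P_n=\hat H)$ of commuting selfadjoint
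$\h$-pseudodifferential operators on $\RM^n$ or on a compact
$n$-manifold, under the same assumptions as in~\cite[Section~3.1]{DHV}.
Namely, the symbols belong to a class $S(m)$ (a Kohn-Nirenberg class on
a manifold) and have expansions in non-negative integer powers of $\h$,
the operator $\sum P_j^2$ is elliptic at infinity, and the joint
principal symbol $F$ is a proper integrable system. Let
$\Sigma_\h\subset\RM^n$ be the joint spectrum.

\begin{theo}[Colin de Verdi\`ere~\cite{colin},
  Charbonnel~\cite{charbonnel}]
  \label{theo:bs}
  Let $c\in F(M)$ be a regular value with connected fiber. There exist a
  ball $B'$ centered at $c$, oriented actions $I$ with $F=G_0(I)$, where
  $G_0$ is a diffeomorphism from a bounded open set $U$ onto a
  neighbourhood of $\overline{B'}$, and smooth maps $G_\h:U\to\RM^n$
  with a uniform asymptotic expansion $G_\h\sim G_0+\h G_1+\cdots$, such
  that the following holds for small $\h$. The set $\Sigma_\h\cap B'$ is
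  finite, and each of its points is of the form
  $G_\h(\h k)+\O(\h^\infty)$ with $k\in\ZM^n$, $\h k\in U$. Conversely,
  each such $G_\h(\h k)$ lying in a fixed compact subset of $B'$ is
  within $\O(\h^\infty)$ of $\Sigma_\h$. The remainders are uniform in
  $k$.
\end{theo}

Let $B\Subset B'$ be a smaller ball centered at $c$. We call
\emph{$\O(\h^2)$ perturbation} of $\Sigma_\h\cap B$ any family of finite
sets $\Lh\subset B$ such that, for some constant $C$, every point of
$\Lh$ is within $C\h^2$ of $\Sigma_\h$, and every point of
$\Sigma_\h\cap B$ farther than $C\h^2$ from $\partial B$ is within
$C\h^2$ of $\Lh$. Thus eigenvalues may move, cross $\partial B$, or even
split into clusters.

\subsection{Asymptotic lattices and good labellings}
\label{sec:lattices}

Only the first two terms of $G_\h$ will matter. We build the
perturbations into the definition, so that stability needs no separate
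proof.

\begin{defi}
  \label{defi:lattice}
  Let $B\subset\RM^n$ be a bounded connected open set. A family of
  finite sets $\Lh\subset B$ is an \emph{asymptotic lattice modulo
  $\O(\h^2)$} if there exist a bounded open set $U$, smooth maps
  $G_0,G_1$ from a neighbourhood of $\overline U$ to $\RM^n$, where
  $G_0$ is an orientation preserving diffeomorphism onto its image and
  $\overline B\subset G_0(U)$, and a constant $C$, such that the
  relation
  \begin{equation}
    \label{equ:chart}
    k\in\ZM^n,\qquad \h k\in U,\qquad
    \abs{\lambda-G_0(\h k)-\h G_1(\h k)}\leq C\h^2
  \end{equation}
  has the following properties.
  \begin{enumerate}
  \item[(a)] For small $\h$, every $\lambda\in\Lh$
    satisfies~\eqref{equ:chart} for some $k$.
  \item[(b)] Given a compact set $K\subset B$, for small $\h$, every
    $k\in\ZM^n$ with $\h k\in G_0^{-1}(K)$ satisfies~\eqref{equ:chart}
    for some $\lambda\in\Lh$.
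  \end{enumerate}
  We call $(G_0,G_1)$ a \emph{chart}, and define $D$ by~\eqref{equ:D}.
\end{defi}

Truncating $G_\h$ and shrinking $U$ slightly, we see that the asymptotic
lattices of~\cite{DHV}, whose remainder is $\O(\h^\infty)$, are of this
type. By Theorem~\ref{theo:bs}, so are $\Sigma_\h\cap B$ and all its
$\O(\h^2)$ perturbations, with one and the same chart.

\begin{lemm}
  \label{lemm:taylor}
  For small $\h$, the vector $k$ in~\eqref{equ:chart} is determined by
  $\lambda\in\Lh$. Denote it by $k_\h(\lambda)$.
  \begin{enumerate}
  \item Uniformly for $\lambda,\mu\in\Lh$, the vectors
    $v:=(\mu-\lambda)/\h$ and $z:=k_\h(\mu)-k_\h(\lambda)$ satisfy
    \begin{equation}
      \label{equ:key}
      \abs{z}=\O(\abs{v}+\h),\qquad
      v = D(\lambda)z+\O\big(\h(1+\abs{z}^2)\big).
    \end{equation}
  \item Fix a compact set $K\subset B$ and $z\in\ZM^n$. For small $\h$,
    every $x\in K$ is within $\O(\h)$ of $\Lh$, and for every
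    $\lambda\in\Lh\cap K$ there exists $\mu\in\Lh$ with
    $k_\h(\mu)=k_\h(\lambda)+z$.
  \end{enumerate}
\end{lemm}

\begin{proof}
  A map that is smooth near a compact set, convex or not, satisfies
  uniform Lipschitz and Taylor estimates on it (extend the map by a
  cut-off). This applies to $G_0,G_1$ on $\overline U$ and to
  $G_0^{-1},D$ on $G_0(\overline U)$. Let $(\lambda,k)$ and $(\mu,k+z)$
  satisfy~\eqref{equ:chart}. By subtraction,
  \[
    v=\frac{G_0(\h k+\h z)-G_0(\h k)}{\h}+\O(\h\abs{z}+\h).
  \]
  Since $G_0^{-1}$ is Lipschitz, the norm of the quotient is at least a
  fixed positive multiple of $\abs z$. Hence $\abs{z}=\O(\abs v+\h)$ for
  small $\h$. When $\mu=\lambda$ this forces $z=0$, so $k$ is unique. By
  Taylor's formula, the quotient equals $G_0'(\h k)z+\O(\h\abs{z}^2)$,
  and $G_0'(\h k)=D(\lambda)+\O(\h)$ because
  $G_0(\h k)=\lambda+\O(\h)$. This proves item~1.

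  Let $K'\subset B$ be a compact neighbourhood of $K$. If $x\in K$ and
  $k\in\ZM^n$ satisfies $\h k=G_0^{-1}(x)+\O(\h)$, then
  $\h k\in G_0^{-1}(K')$ for small $\h$. By~(b), $k=k_\h(\mu)$ for some
  $\mu=x+\O(\h)$ in $\Lh$. Item~2 follows by taking first
  $k=\round{G_0^{-1}(x)/\h}$, and then $x=\lambda$,
  $k=k_\h(\lambda)+z$.
\end{proof}

Following~\cite{DHV}, we call $k_\h$ a \emph{good labelling}. A
\emph{linear labelling} is a map that differs from a good labelling by
an integer vector depending only on $\h$. If $A\in\SL(n,\ZM)$, then
$(G_0\circ A,G_1\circ A)$ is another chart, for which $k_\h$ and $D$
become $A^{-1}k_\h$ and $DA$.

\begin{defi}
  A \emph{frame} at $\lambda\in\Lh$ is an $n\times n$ matrix $T$ with
  columns $(\mu_m-\lambda)/\h$, where $\mu_1,\dots,\mu_n\in\Lh$. Its
  \emph{index} $Z(T)$ is the integer matrix with columns
  $k_\h(\mu_m)-k_\h(\lambda)$. The frame is \emph{standard} if
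  $Z(T)=\Id$.
\end{defi}

Frames can be read on the data, whereas their indices refer to the
unknown chart. By~\eqref{equ:key}, uniformly in $\lambda$,
\begin{equation}
  \label{equ:standard}
  T=D(\lambda)+\O(\h)\qquad\text{for every standard frame $T$ at
  $\lambda$.}
\end{equation}
For a joint spectrum, let $E_k$ be the last coordinate of the eigenvalue
with label $k$. The projective class of the last row of a standard frame
at this eigenvalue is
\begin{equation}
  \label{equ:quantum}
  [E_{k+e_1}-E_k:\dots:E_{k+e_n}-E_k],
\end{equation}
which is the \emph{quantum rotation number} of~\cite{DHV}. The problem
is therefore to find standard frames.

\subsection{The labelling algorithm}
\label{sec:algo}

Fix $c\in B$. Let $\varphi_1,\dots,\varphi_q$, with $q=n^2+2$, be the
following functions of a matrix $T$: first $\varphi_1(T)=\det T$, next
$\varphi_2(T)=\abs T$, and then the $n^2$ entries of $T$ in a fixed
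order. The input consists of one value of $\h$, the set $\Lh$, and a
polygonal path in $B$ from $c$ to a point $b$.

\begin{enumerate}
\item Cut the path into arcs of length at most $\h$ by points
  $x_0=c,x_1,\dots,x_N=b$. Let $\lambda_i$ be a point of $\Lh$ closest
  to $x_i$. (The same $\lambda_0$ is used for all paths.)
\item List the frames $T$ at $\lambda_0$ with $\abs T\leq\abs{\log\h}$
  and $\det T>\sqrt\h$. For $p=1,\dots,q$ in turn, compute the minimum
  of $\varphi_p$ on the current list, and delete the frames at which
  $\varphi_p$ exceeds this minimum by more than $\sqrt\h$. Let $T_0$ be
  any remaining frame, and let $\ell_0:=0$.
\item For $i=1,\dots,N$, put
  \[
    \ell_i:=\ell_{i-1}+
    \round{T_{i-1}^{-1}(\lambda_i-\lambda_{i-1})/\h},
  \]
  and let $T_i$ be the frame at $\lambda_i$ whose point $\mu_m$ is a
  point of $\Lh$ closest to $\lambda_i+\h T_{i-1}e_m$.
\end{enumerate}
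The output is $(\lambda_N,\ell_N,T_N)$. If an instruction cannot be
carried out, the output is arbitrary; we shall see that this does not
happen for small $\h$.

\begin{prop}
  \label{prop:first}
  There exists $A\in\SL(n,\ZM)$, depending only on $D(c)$, such that for
  all small $\h$ the frame $T_0$ exists and $Z(T_0)=A$.
\end{prop}

\begin{proof}
  We first apply the rule to the exact lattice $D(c)\ZM^n$, with no
  tolerance. Put $\psi_p(Z):=\varphi_p(D(c)Z)$. Let $\cZ_0$ be the set
  of integer matrices with positive determinant, and let $\cZ_p$ be the
  set of minimizers of $\psi_p$ on $\cZ_{p-1}$. Since $\det D(c)>0$, we
  have $\cZ_1=\SL(n,\ZM)$. Only finitely many integer matrices have
  $\psi_2$ below a given bound, so $\cZ_2$ is finite and not empty. A
  matrix is determined by its entries, so $\cZ_q$ has a single element
  $A$. At each stage the minimum is an isolated value, by the
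  integrality of $\det Z$ for $p=1$ and by finiteness for $p\geq2$.
  Hence there exists $\delta>0$ such that, for all $p$,
  \begin{equation}
    \label{equ:gap}
    \psi_p=\psi_p(A)\ \text{ on }\cZ_p,\qquad
    \psi_p\geq\psi_p(A)+\delta\ \text{ on }\cZ_{p-1}\setminus\cZ_p.
  \end{equation}

  Now let $L:=\abs{\log\h}$, and let $\cF$ be the set of frames at
  $\lambda_0$ with $\abs T\leq L$. By Lemma~\ref{lemm:taylor}, we have
  $\lambda_0=c+\O(\h)$, and every $T\in\cF$ satisfies $Z(T)=\O(L)$ and
  $T=D(c)Z(T)+\O(\h L^2)$. Therefore, uniformly on $\cF$,
  \begin{equation}
    \label{equ:measure}
    \varphi_p(T)-\psi_p(Z(T))=\O(\h L^{n+1})=o(\sqrt\h).
  \end{equation}
  Applied to the columns of $A$, the same lemma provides a frame at
  $\lambda_0$ with index $A$. This frame is $\O(1)$, so it belongs to
  $\cF$ for small $\h$.

  We claim that, after $p$ rounds of deletions, the list is
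  $\{T\in\cF:\ Z(T)\in\cZ_p\}$. For $p=0$ this follows
  from~\eqref{equ:measure}, because $\psi_1(Z)$ is either at most $0$ or
  at least $\det D(c)$. Assume the claim for $p-1$. The list then
  contains a frame of index $A$, so by~\eqref{equ:gap}
  and~\eqref{equ:measure} the minimum of $\varphi_p$ on it is
  $\psi_p(A)+o(\sqrt\h)$. The frames with index in $\cZ_p$ exceed this
  minimum by $o(\sqrt\h)$, and are kept. The others exceed it by at
  least $\delta-o(\sqrt\h)>\sqrt\h$, and are deleted. This proves the
  claim, and the case $p=q$ is the proposition.
\end{proof}

\begin{theo}
  \label{theo:labelling}
  Let $\Lh$ be an asymptotic lattice modulo $\O(\h^2)$ in
  $B\subset\RM^n$, and let $c\in B$. Compose the chart with the matrix
  $A$ of Proposition~\ref{prop:first}. Then, for every compact set
  $K\subset B$, there exists $\h_0>0$ such that, for all $\h\leq\h_0$ in
  $\cI$ and all polygonal paths in $K$ from $c$ to a point $b$,
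  \[
    \lambda_N=b+\O(\h),\qquad
    \ell_N=k_\h(\lambda_N)-k_\h(\lambda_0),\qquad
    T_N\text{ is standard},
  \]
  with a uniform remainder. In particular, for every
  $\tilde B\Subset B$, the algorithm yields a linear labelling of the
  whole of $\Lh\cap\tilde B$ when $\h$ is small.
\end{theo}

\begin{proof}
  By Lemma~\ref{lemm:taylor}, $\lambda_i=x_i+\O(\h)$. Hence the
  $\lambda_i$ stay in a fixed compact subset of $B$, and
  $\lambda_i-\lambda_{i-1}=\O(\h)$. We show by induction that $T_i$ is
  standard and that $\ell_i=k_\h(\lambda_i)-k_\h(\lambda_0)$. In the new
  chart, the case $i=0$ is Proposition~\ref{prop:first}.

  Assume the statement for $i-1$. By~\eqref{equ:standard},
  \[
    T_{i-1}=D(\lambda_{i-1})+\O(\h)=D(\lambda_i)+\O(\h).
  \]
  Thus $T_{i-1}^{-1}$ exists and is bounded, and~\eqref{equ:key} gives
  \[
    T_{i-1}^{-1}(\lambda_i-\lambda_{i-1})/\h
    =k_\h(\lambda_i)-k_\h(\lambda_{i-1})+\O(\h).
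  \]
  Rounding removes the remainder, so $\ell_i$ is correct. Next,
  Lemma~\ref{lemm:taylor} provides $\nu_m\in\Lh$ with label
  $k_\h(\lambda_i)+e_m$, and by~\eqref{equ:key},
  \[
    \nu_m=\lambda_i+\h D(\lambda_i)e_m+\O(\h^2)
    =\lambda_i+\h T_{i-1}e_m+\O(\h^2).
  \]
  A closest point $\mu_m$ to $\lambda_i+\h T_{i-1}e_m$ is therefore
  $\O(\h^2)$-close to $\nu_m$. By the first estimate
  in~\eqref{equ:key}, their labels differ by $\O(\h)$, and hence are
  equal. So $T_i$ is standard.

  The induction hypothesis is an equality between integers, from which
  \eqref{equ:standard} is obtained afresh at each step. Consequently
  errors do not accumulate: the constants above, and the required
  smallness of $\h$, depend neither on $i$ nor on the path in $K$.

  For the last assertion, choose a connected finite union $K\subset B$
  of closed cubes containing $\tilde B\cup\{c\}$. Join $c$ to each
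  $b\in\Lh\cap\tilde B$ by a polygonal path in $K$. Then $\lambda_N=b$
  and $\ell_N=k_\h(b)-k_\h(\lambda_0)$.
\end{proof}

\subsection{The inverse problem for the rotation number}
\label{sec:inverse}

\begin{theo}
  \label{theo:main}
  Let $(P_1,\dots,P_n=\hat H)$ be a quantum integrable system with joint
  principal symbol $F$, and let $c\in F(M)$ be a regular value with
  connected fiber. There exist a ball $B$ centered at $c$ and oriented
  action variables $I$ on $F^{-1}(B)$ with the following property.

  Let $\cI$ be any set accumulating at zero and, for $\h\in\cI$, let
  $\Lh$ be $\Sigma_\h\cap B$ or an $\O(\h^2)$ perturbation of it. For
  $b\in B$, run the algorithm on $\Lh$ along the segment $[c,b]$, and
  let $[w_\h](b)\in\RP^{n-1}$ be the class of the last row of $T_N$.
  Then
  \[
    [w_\h](b)=[w_I](\Lambda_b)+\O(\h)\qquad\text{for every }b\in B,
  \]
  uniformly on compact subsets of $B$. In particular, the sets $\Lh$
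  determine the rotation number on $B$ modulo the action of
  $\SL(n,\ZM)$.
\end{theo}

\begin{proof}
  Take $B$ as in Section~\ref{sec:bs}. Then $\Lh$ is an asymptotic
  lattice modulo $\O(\h^2)$, with the chart given by
  Theorem~\ref{theo:bs}. Compose this chart with $A$, and accordingly
  replace $I$ by $A^{-1}I$. These are again oriented actions, and they
  depend neither on $\cI$ nor on the perturbation. When $b$ varies in a
  compact subset of $B$, the segments $[c,b]$ stay in a compact subset
  of $B$. By Theorem~\ref{theo:labelling} and~\eqref{equ:standard},
  \[
    T_N=D(\lambda_N)+\O(\h)=D(b)+\O(\h).
  \]
  The last row of $D(b)$ is bounded away from zero, and its class is
  $[w_I](\Lambda_b)$.
\end{proof}

Since $T_N$ is standard, in the unperturbed case $[w_\h](b)$ is exactly
the quantum rotation number~\eqref{equ:quantum} at $\lambda_N$. The same
algorithm also solves the global problem.

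\begin{coro}
  \label{coro:global}
  Let $W\subset F(M)$ be a connected open set of regular values with
  connected fibers, let $c\in W$, and let $I$ be as in
  Theorem~\ref{theo:main}. Run the algorithm along a polygonal path
  $\gamma$ in $W$ starting at $c$, using the joint spectrum in a
  neighbourhood of $\gamma$, or an $\O(\h^2)$ perturbation of it. Then
  the class of the last row of $T_N$ is $[\tilde w](\gamma)+\O(\h)$,
  locally uniformly with respect to the endpoint.
\end{coro}

\begin{proof}
  Cut $\gamma$ into finitely many arcs, each contained in a ball where
  the data form an asymptotic lattice modulo $\O(\h^2)$. On the first
  ball, use the chart associated with $I$. Compose the following charts,
  one after the other, with elements of $\SL(n,\ZM)$, so that the maps
  $D$ of two consecutive charts agree near the junction of their arcs.
  The corresponding actions are the continuation of $I$ along $\gamma$.

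  Each step of the algorithm involves only points within
  $\O(\h\abs{\log\h})$ of the current position, so the induction of
  Theorem~\ref{theo:labelling} applies on each arc. Let $T$ be a frame
  at a point $\lambda$ within $\O(\h)$ of a junction, and assume that it
  is standard for the chart being left. Then $T=D(\lambda)+\O(\h)$,
  whereas~\eqref{equ:key} in the next chart gives
  $T=D(\lambda)Z(T)+\O(\h)$. Hence $T$ is standard for that chart too,
  and the induction continues. We conclude by~\eqref{equ:standard} in
  the last ball, uniformly as long as the last arc stays in a compact
  subset of it.
\end{proof}

\begin{rema}
  For the unperturbed spectrum, Step~2 examines
  $\O(\abs{\log\h}^{n^2})$ frames, and each further point of the path
  costs $n+1$ searches for a closest point. Unlike the authors
  of~\cite{DHV}, we have not tracked how small $\h$ must be. The
  threshold depends on the chart, on the size of the perturbation, on
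  $K$, and on the gap $\delta$ in~\eqref{equ:gap}.
\end{rema}

\begin{thebibliography}{99}

\bibitem{charbonnel}
A.-M. Charbonnel.
Comportement semi-classique du spectre conjoint d'op\'erateurs
pseudo-diff\'erentiels qui commutent.
\emph{Asymptotic Anal.}, 1:227--261, 1988.

\bibitem{colin}
Y.~Colin de Verdi\`ere.
Spectre conjoint d'op\'erateurs pseudo-diff\'erentiels qui commutent~II.
\emph{Math. Z.}, 171:51--73, 1980.

\bibitem{CD}
R.~Cushman and J.~J. Duistermaat.
The quantum mechanical spherical pendulum.
\emph{Bull. Amer. Math. Soc.}, 19:475--479, 1988.

\bibitem{DHV}
M.~Dauge, M.~Hall, and S.~\VN.
Asymptotic lattices, good labellings, and the rotation number for
quantum integrable systems.
arXiv:1904.10668.

\bibitem{duistermaat}
J.~J. Duistermaat.
On global action-angle coordinates.
\emph{Comm. Pure Appl. Math.}, 33:687--706, 1980.

\bibitem{kabsch}
W.~Kabsch.
Automatic processing of rotation diffraction data from crystals of
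initially unknown symmetry and cell constants.
\emph{J. Appl. Cryst.}, 26:795--800, 1993.

\bibitem{LV}
Y.~Le Floch and S.~\VN.
The inverse spectral problem for quantum semitoric systems.
arXiv:2104.06704.

\bibitem{LW}
S.~Luckhaus and J.~Wohlgemuth.
Study of a model for reference-free plasticity.
arXiv:1408.1355.

\bibitem{SZ}
D.~A. Sadovski\'i and B.~I. Zhilinski\'i.
Monodromy, diabolic points, and angular momentum coupling.
\emph{Phys. Lett. A}, 256:235--244, 1999.

\bibitem{shabtai}
O.~Shabtai.
Localization of quantum systems at Liouville tori.
arXiv:2607.23864.

\bibitem{mono}
S.~\VN.
Quantum monodromy in integrable systems.
\emph{Comm. Math. Phys.}, 203:465--479, 1999.

\bibitem{footprints}
S.~\VN.
Quantum footprints of Liouville integrable systems.
\emph{Rev. Math. Phys.}, doi:10.1142/S0129055X20600144.
arXiv:2009.09207.

\end{thebibliography}

\end{document}
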